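\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\HFK}{\mathrm{HFK}}
\newcommand{\ub}{\mathrm{u}^u_b}
\newcommand{\ulb}{\mathrm{ul}^u_b}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Band unknotting numbers of torus links and cables]{The unoriented band unknotting numbers of torus links, Seifert links and cables}
\author{Claude}
\date{Autonomous unpublished manuscript}


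\begin{abstract}
Himeno proved that the unoriented band unknotting number of a torus knot equals its pinch number. In this paper, we determine the unoriented band unknotting number of every torus link and, more generally, of every link with Seifert fibered exterior. For torus links, we also determine the band unlinking number. Furthermore, we show that the $(p,q)$--cable of an arbitrary knot has the same unoriented band unknotting number as the $(p,q)$--torus knot whenever $p$ is even and $|q|>4p/3$. In the proofs, we bound the unoriented knot Floer torsion order by correction terms, which can be controlled for all band sums of the components of a link at once.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L\subset S^3$ be an unoriented link with $|L|$ components. Its {\it unoriented band unknotting number\/} $\ub(L)$ is the least length of a sequence of band surgeries from $L$ to the unknot, where no condition is imposed on the bands. If the sequence may end at any unlink, we obtain the {\it unoriented band unlinking number\/} $\ulb(L)$. See \cite{AK14,GM23,HNT90,KM09} for these and closely related invariants.

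Bettersworth and Ernst \cite{BE19} studied upper bounds for torus knots and links. Himeno \cite{Him25} proved that their bound is exact for torus knots, that is, $\ub(T_{p,q})=P(p,q)$. Here the {\it pinch number\/} $P(p,q)$ counts Batson's pinch moves \cite{Bat14} from $T_{p,q}$ to the unknot. It is computed by a Euclidean algorithm (see Section \ref{sec_pinch}), and it is zero if $p=1$ or $q=1$.

In this paper, we first extend Himeno's theorem to all torus links. Both invariants are insensitive to mirroring, so it is enough to treat positive parameters.

\begin{theorem}\label{thm_torus}
Let $p,q$ be relatively prime positive integers, and let $r\ge 1$.
\begin{itemize}
\item If $r$ is odd, then
\[
\ub(T_{rp,rq})=r-1+P(p,q),\qquad \ulb(T_{rp,rq})=\frac{r-1}{2}+P(p,q).
\]
\item If $r$ is even, then $\ub(T_{rp,rq})=r-1$ and $\ulb(T_{rp,rq})=r/2$.
\end{itemize}
\end{theorem}

The even case is elementary. In the odd case, counting components gives $\ub\ge r-1$, and Himeno's theorem with the triangle inequality gives $\ub\ge P(p,q)-(r-1)$. The theorem says that the cost of merging the components and the cost of unknotting one of them add up.

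We can also include the cores of the two solid tori. Regard $T_{rp,rq}$ as the intersection of $\{x^{rq}=y^{rp}\}$ with the unit sphere $S^3\subset\C^2$, and call $A=S^3\cap\{y=0\}$ and $B=S^3\cap\{x=0\}$ the {\it axes\/}. They link $T_{p,q}$ exactly $q$ and $p$ times, respectively. For $1<p<q$, let $T_*$ be the last non-trivial knot in the sequence of pinch moves starting from $T_{p,q}$.

\begin{theorem}\label{thm_seifert}
Let $1\le p\le q$ be relatively prime, let $r\ge 1$, and let $L$ be the union of $T_{rp,rq}$ with none, one or both of the axes. Put $\eta=1$ if $p>1$ and at least one of the following holds, and $\eta=0$ otherwise:
\begin{enumerate}
\item[(i)] $A\subset L$ and $p$ is even;
\item[(ii)] $B\subset L$ and $T_*=T_{2,3}$;
\item[(iii)] $A\cup B\subset L$ and $T_*$ is $T_{3,4}$ or $T_{3,5}$.
\end{enumerate}
Then $\ub(L)=|L|-1+P(p,q)-\eta$ if $r$ is odd, and $\ub(L)=|L|-1$ if $r$ is even.
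\end{theorem}

By Burde and Murasugi \cite{BM70}, a link with Seifert fibered exterior is, up to mirroring, either one of these links or an unknot together with some of its meridians. The latter clearly has $\ub(L)=|L|-1$. Thus $\ub$ is determined for all links with Seifert fibered exterior.

Our last theorem replaces the standard torus with a knotted one. Let $K_{rp,rq}$ be the cable link which consists of $r$ parallel curves of slope $(p,q)$ on the boundary of a tubular neighborhood of a knot $K$, where $p\ge1$ is the longitudinal winding number. In Section \ref{sec_floer}, we extract an integer $\rho(K)$ with $0\le \rho(K)\le\ub(K)$ from the concordance invariants $V_k(K)$. We write $\nu^+$ for the invariant of Hom and Wu \cite{HW16}.

\begin{theorem}\label{thm_cable}
Let $K$ be any knot, let $p\ge1$ and $q$ be relatively prime, and let $r\ge 1$.
\begin{enumerate}
\item If $p$ is even and $|q|>4p/3$, then
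\[
\ub(K_{rp,rq})=\ub(T_{rp,rq}),\qquad \ulb(K_{rp,rq})=\ulb(T_{rp,rq}).
\]
In particular, $\ub(K_{p,q})=P(p,|q|)$.
\item If $p$ and $r$ are odd and $q>p\cdot\max\{1,2\nu^+(K)\}$, then
\[
\rho(K)\le \ub(K_{rp,rq})-\ub(T_{rp,rq})\le \ub(K).
\]
\end{enumerate}
\end{theorem}

The two bounds in (2) agree when $\rho(K)=\ub(K)$. The proof shows that this equality holds for positive torus knots and for the knots $K_{p,q}$ in (1) with $q>0$, and that it passes from $K$ to $K_{p,q}$ in (2). So the theorem can be iterated. On the other hand, the upper bound in (2) is not attained for every $K$ (Example \ref{ex_eight}).

As in \cite{Him25}, the lower bounds ultimately come from the unoriented knot Floer torsion order $\Ord'$ of Gong and Marengon \cite{GM23}. For a link, we have to estimate $\Ord'$ for every knot obtained by joining the components with arbitrary bands, and we have no usable Heegaard diagrams for these knots. Instead, we show $\rho\le\Ord'$, and estimate $\rho$ by using the disks which all these knots bound in suitable $4$--manifolds. This step adapts the method of Borodzik and Livingston \cite{BL14} for rational cuspidal curves. For cables, we also use a formula of Wu \cite{Wu16}. The argument does not rely on Himeno's theorem, which is recovered when $r=1$.

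\begin{remark}
The torsion order of the oriented theory $\HFK^-$ has been studied for cables and other satellites \cite{CZZ26,HLP22}. It is a different invariant, and does not bound $\ub$ from below.
\end{remark}

\section{The pinch move}\label{sec_pinch}

In this section, we prove the upper bounds, and express the pinch number as the amplitude of a periodic function.

\subsection{Upper bounds}
Consider a curve of slope $(p,q)$ with $1<p<q$ on the boundary of a solid torus. For torus links, we take the solid torus with core $A$. The {\it pinch move\/} is the surgery along a band in the boundary torus which joins adjacent strands. By \cite{Bat14,JV21}, the result has slope
\begin{equation}\label{eq_pinch}
(p',q')=(p-2t,\,q-2h),\quad\text{where } |tq-hp|=1,\ \ 0<t\le p/2.
\end{equation}
We have $p'=0$ only if $p=2$. If $p'>0$, then $|q/p-q'/p'|=2/(pp')<1/p+1/p'$, so no integer lies strictly between $q/p$ and $q'/p'$. Hence pinch moves give a sequence
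\[
(p,q)=(p_P,q_P)\longrightarrow\cdots\longrightarrow(p_1,q_1)\longrightarrow(p_0,q_0),
\]
in which $1<p_i<q_i$ and $\lfloor q_i/p_i\rfloor=\lfloor q/p\rfloor$ for $i\ge1$, and $p_0\in\{0,1\}$ has the parity of $p$. Its length $P$ is the pinch number $P(p,q)$, and $T_*=T_{p_1,q_1}$. If $p$ is even, then $(p_1,q_1)=(2,2\lfloor q/p\rfloor+1)$.

\begin{lemma}\label{lem_upper}
The upper bounds for $\ub$ and $\ulb$ asserted in Theorems \ref{thm_torus}, \ref{thm_seifert} and \ref{thm_cable} hold, where the values for torus links are understood to be those stated in Theorem \ref{thm_torus}.
\end{lemma}

\begin{proof}
We may assume $1\le p\le q$. A band in the torus between two adjacent parallel curves turns them into a split unknot. One more band absorbs this unknot into another component, if there is one. Since one band unknots the Hopf link $A\cup B$, this settles the case of even $r$, and reduces the case of odd $r$ to $r=1$.

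After $P(p,q)$ pinch moves, the slope is $(0,1)$ if $p$ is even, and is of the form $(1,j)$ if $p$ is odd. These curves are the unknot and the companion, respectively. It remains to deal with the axes.

For any $j$, the axis $A$ (resp.\ $B$) is isotopic in its solid torus to a curve of slope $(1,j)$ (resp.\ $(j,1)$) near the boundary. If the slope $s$ of the knot and such a slope $s'$ have determinant $\pm1$, then the two curves have a diagram on the torus with one crossing. Its two smoothings are band surgeries, and give the slopes $s\pm s'$. In this way, a curve of slope $(0,1)$ or $(1,j)$ can absorb either axis by one band, so that the new slope is again of one of these two forms. This proves $\ub(L)\le|L|-1+P(p,q)$.

If $\eta=1$, we omit the last pinch move. In case (i), absorbing $A$ gives $(2,2j+1)-(1,j)=(1,j+1)$. In case (ii), absorbing $B$ gives $(2,3)-(1,1)=(1,2)$. A remaining axis is then absorbed as before. In case (iii), absorbing $A$ gives $(3,4)-(1,1)=(2,3)$ or $(3,5)-(1,2)=(2,3)$, and we continue as in case (ii).
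\end{proof}

\subsection{Two periodic functions}
Let $1<p<q$ be relatively prime. For $\kappa\in\Z$, define $j(\kappa)\in\{0,\ldots,p-1\}$ by $\kappa\equiv j(\kappa)q\pmod p$. For $a\in\{0,1\}$, put
\[
s_a(\kappa)=
\begin{cases}
0&\text{if $a=1$ and $j(\kappa)=0$},\\
\sgn\left(\frac{p-1+a}{2}-j(\kappa)\right)&\text{otherwise},
\end{cases}
\]
where $\sgn 0=0$. Define $W_a\colon\Z\to\Z$ by $W_a(0)=0$ and $W_a(\kappa+1)-W_a(\kappa)=s_a(\kappa)$.

The sum of $s_a$ over a period is zero, so $W_a$ has period $p$. If $c\equiv(p-1)(q-1)+aq\pmod p$, then $j(c-1-\kappa)\equiv a-1-j(\kappa)$, and hence $s_a(c-1-\kappa)=-s_a(\kappa)$. It follows that
\begin{equation}\label{eq_sym}
W_a(c-\kappa)=W_a(\kappa).
\end{equation}
In particular, $W_a$ attains both its maximum and its minimum on $[c/2,c/2+p/2]$ for every such $c$. We call $\max W_a-\min W_a$ the {\it amplitude\/}.

\begin{lemma}\label{lem_amp}
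\begin{enumerate}
\item The amplitude of $W_0$ is $P(p,q)$.
\item The amplitude of $W_1$ is $P(p,q)$ if $p$ is odd, and at least $P(p,q)-1$ if $p$ is even.
\item If $p$ is odd and $p_1\ge5$, then any $p$ consecutive integers contain a minimum, a maximum and a minimum of $W_1$, in this order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_p=\{-\frac{p-1}2,-\frac{p-3}2,\ldots,\frac{p-1}2\}$. For $t$ prime to $p$, let $\omega(p,t)$ be the cyclic word in $+,0,-$ which records the signs along the orbit of the rotation $i\mapsto i+t\pmod p$ of $J_p$. We view it as a closed walk with steps $+1,0,-1$. Replacing $t$ with $-t$ reverses all signs. Using the label $i=\frac{p-1}{2}-j(\kappa)$, we see that the steps of $W_0$ form $\omega(p,t)$ up to an overall sign, where $t$ is as in \eqref{eq_pinch}.

Let $J^+$ and $J^-$ consist of the $t$ largest and the $t$ smallest elements of $J_p$. These are positive and negative, respectively, because $t\le p/2$. The rotation maps $J^+$ onto $J^-$, and adds $t$ to any element outside $J^+$. So a letter $+$ is followed by $-$ if its label is in $J^+$, and by $+$ otherwise. Delete all subwords $+-$ simultaneously. The remaining labels form $J_{p'}$. Passing through a deleted pair contributes $2t-p=-p'$, so the first return map to $J_{p'}$ is $i\mapsto i+t\pmod{p'}$. Thus the new word is $\omega(p',t)$. Since $|tq'-hp'|=1$, this is the word of $(p',q')$ up to sign. It is empty if $p'=0$, and is the single letter $0$ if $p'=1$.

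Call the middle point of a subword $+-$ a {\it peak\/}. The deletion removes each peak, identifies its two neighbors, and does not change the other heights. In particular, it keeps the minimum. Take an arc of the cycle whose ends are minima, and on which the walk is not constant. Since $+$ is never followed by $0$, all highest points of this arc are peaks. Hence the deletion lowers the maximum on this arc by exactly one. So the amplitude drops by one at each pinch move, which proves (1).

If $p$ is odd, then $s_1(\kappa)=-s_0(\kappa+\frac{p-1}2q)$, so $W_1$ is a translate of $-W_0$ up to a constant. If $p$ is even, then $s_0-s_1$ is $1$ for $j(\kappa)=0$, is $-1$ for $j(\kappa)=p/2$, and vanishes otherwise. So $W_0-W_1$ takes only two consecutive values. This proves (2).

For (3), it suffices to find a minimum, a maximum, a minimum and a maximum of $\omega(p,t)$ in cyclic order, since this property survives translation and change of sign. The walk of $(p_1,q_1)$ has amplitude one and $(p_1-1)/2\ge2$ peaks, so it has this property. If the walk has the property after a deletion, then it had it before, by the observation above applied to the two arcs between the minima.
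\end{proof}

\begin{remark}
The deletion of peaks is a combinatorial counterpart of Himeno's isomorphism $\HFK'(T_{p',q'})\cong U\cdot\HFK'(T_{p,q})$. For even $p$, sums of this kind also occur in the study of non-orientable surfaces in lens spaces; see \cite{LRS15} and Gessel's appendix to it.
\end{remark}

\section{The unoriented knot Floer homology}\label{sec_floer}

In this section, we define $\rho(K)$ and compare it with the torsion order.

Let $\mathcal C$ be the knot Floer complex of a knot $K$ over $\F_2[\cU,\cV]$. This is a free bigraded complex, in which a disk $\phi$ is counted with the weight $\cU^{n_w(\phi)}\cV^{n_z(\phi)}$. Setting $\cU=\cV=U$ gives the unoriented complex $\CFK'(K)=\mathcal C/(\cU+\cV)\mathcal C$ of \cite{OSS17}, with homology $\HFK'(K)$. The torsion order $\Ord'(K)$ is the least $n\ge0$ such that $U^n$ annihilates the torsion submodule of $\HFK'(K)$.

\begin{proposition}[Corollary 1.9 of \cite{GM23}]\label{prop_GM}
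Every knot $K$ satisfies $\Ord'(K)\le\ulb(K)$.
\end{proposition}

Inverting $\cU\cV$ gives a bigraded map $\iota\colon H_*(\mathcal C)\to\F_2[\cU^{\pm1},\cV^{\pm1}]$. Distinct monomials have distinct bigradings, so the image of $\iota$ is spanned by monomials. The part of $\mathcal C$ in Alexander grading $k$ is the large surgery complex $A^-_k$. Therefore the usual invariant $V_k=V_k(K)$ is the least $i$ such that $\cU^i\cV^{i+k}$ lies in the image of $\iota$. Recall from \cite{HW16,NW15} that $V_k-V_{k+1}\in\{0,1\}$, that $V_{-k}=V_k+k$, and that $V_k=0$ exactly for $k\ge\nu^+(K)$. Hence
\[
f_K(k)=2V_k(K)+k
\]
is an even function with steps $\pm1$, and $f_K(k)=|k|$ for $|k|\ge\nu^+(K)$.

For a function $f$ on an interval of integers, the {\it depth\/} of $f$ is
\[
\max_{k_1\le k_2\le k_3}\bigl(f(k_2)-\max\{f(k_1),f(k_3)\}\bigr).
\]
We define $\rho(K)$ to be the depth of $f_K$ on $\Z$.

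\begin{proposition}\label{prop_rho}
Every knot $K$ satisfies $\rho(K)\le\Ord'(K)$, and hence $\rho(K)\le\ulb(K)$.
\end{proposition}

\begin{proof}
For $k\equiv t\pmod 2$, put $m(k,t)=\cU^{(t-k)/2}\cV^{(t+k)/2}$. This monomial is in the image of $\iota$ if and only if $t\ge f_K(k)$.

Suppose that $D=\rho(K)>0$ is realized by $k_1<k_2<k_3$. After moving $k_1$ or $k_3$ toward $k_2$, we may assume $f_K(k_1)=f_K(k_3)=t$ and $f_K(k_2)=t+D$. Take a cycle $x\in\mathcal C$ with $\iota[x]=m(k_1,t)+m(k_3,t)$. Then $\iota[x]=(\cU+\cV)\mu$, where
\[
\mu=m(k_1+1,t-1)+m(k_1+3,t-1)+\cdots+m(k_3-1,t-1).
\]
Since $\iota$ is the localization map, $(\cU\cV)^N[x]$ is divisible by $\cU+\cV$ in $H_*(\mathcal C)$ for large $N$. So the class $\bar x\in\HFK'(K)$ of $x$ is torsion.

Assume $U^{D-1}\bar x=0$. Let $e\in\{0,1\}$ have the parity of $D-1$. Then $m(e,D-1)\in\F_2[\cU,\cV]$ reduces to $U^{D-1}$, so
\[
m(e,D-1)\,x=\partial y+(\cU+\cV)z
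\]
for some $y,z\in\mathcal C$. As $\mathcal C$ is free, $z$ is a cycle, and $\iota[z]=m(e,D-1)\mu$. This is the sum of $m(k,t+D-2)$ over $k=k_1+e+1,k_1+e+3,\ldots,k_3+e-1$. The integer $k_2$ occurs in this list, because $k_2\equiv t+D\pmod2$, $k_2-k_1\ge D\ge e+1$ and $k_2<k_3$. Thus $m(k_2,f_K(k_2)-2)$ is in the image of $\iota$, a contradiction.
\end{proof}

\section{Fusions and correction terms}\label{sec_fusion}

In this section, we estimate $f_{K'}$ for the knots $K'$ obtained by merging the components of our links.

\subsection{Fusions}
A {\it fusion\/} of a link $L$ is a knot obtained from $L$ by $|L|-1$ band surgeries. These surgeries trace out a connected planar surface in $S^3\times[0,1]$, so an orientation of the fusion induces one of $L$. Let $\rho(L)$ be the minimum of $\rho(K')$ over all fusions $K'$ of $L$.

\begin{lemma}\label{lem_fusion}
\begin{enumerate}
\item Every link $L$ satisfies $\ub(L)\ge|L|-1+\rho(L)$.
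\item Let $L$ have $r$ components, any two of which have non-zero linking number. Then $\ulb(L)\ge\lfloor r/2\rfloor$. If $r$ is odd and $\rho(L')\ge D$ for every sublink $L'$ with an odd number of components, then $\ulb(L)\ge(r-1)/2+D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $N$ band surgeries turn $L$ into an unlink. By the usual general position argument, we may take the bands to be disjoint and all attached to $L$. Form the graph whose vertices are the components of $L$ and whose edges are the bands. Its connected components divide $L$ into sublinks $L_i$ carrying $N_i$ bands, and these bands turn $L_i$ into an unlink. The bands of a spanning tree give a fusion of $L_i$. Applying Proposition \ref{prop_rho} to this fusion and the remaining bands, we obtain
\[
N_i\ge|L_i|-1+\rho(L_i).
\]
If the final link is the unknot, then the graph is connected. This proves (1).

In (2), at most one $N_i$ is zero, since two untouched components would remain linked. If $N_i=0$, then $|L_i|=1$. Otherwise, $N_i\ge\max\{1,|L_i|-1\}\ge|L_i|/2$. Hence $N\ge(r-1)/2$, which is the first claim. If $r$ is odd, choose $i$ with $|L_i|$ odd, taking the index with $N_i=0$ if it exists. Then $N_i\ge(|L_i|-1)/2+D$, and $N_j\ge|L_j|/2$ for $j\ne i$. The sum gives the second claim.
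\end{proof}

\subsection{Disks in $4$--manifolds}
We use two standard facts on the correction term $d$. First, if $(M,\mathfrak s)$ is a negative definite $\mathrm{Spin}^c$ cobordism with $b_1(M)=0$ from $Y_0$ to $Y_1$, both rational homology spheres, then
\begin{equation}\label{eq_OS}
d(Y_1,\mathfrak s)-d(Y_0,\mathfrak s)\ge\frac{c_1(\mathfrak s)^2-\sigma(M)}4
\end{equation}
by \cite[Section 9]{OS03}. The opposite inequality holds if $M$ is positive definite. Second, let $n>0$ and $|2k|\le n$. If $\mathfrak s$ is a $\mathrm{Spin}^c$ structure on the trace $X_n(K)$ of $n$--surgery, and $c_1(\mathfrak s)$ evaluates to $n-2k$ on a generator of $H_2$, then
\begin{equation}\label{eq_NW}
d(S^3_n(K),\mathfrak s)=\frac{(n-2|k|)^2-n}{4n}-2V_{|k|}(K)=\frac{n-1}4+\frac{k^2}n-f_K(k)
\end{equation}
by \cite[Proposition 1.6]{NW15}. The next lemma combines them as in \cite{BL14}.

\begin{lemma}\label{lem_disk}
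Let $X$ be a compact, simply connected, oriented smooth $4$--manifold whose boundary is empty or a rational homology sphere. Let $D^4$ be a ball in its interior, and suppose that a knot $K\subset\partial D^4$ bounds a smooth disk outside $D^4$. Let $\Sigma\in H_2(X)$ be the class of this disk capped off in $D^4$. For a $\mathrm{Spin}^c$ structure $\mathfrak s$ on $X$, put
\[
\theta=\PD(\Sigma)-c_1(\mathfrak s),\quad k=\frac{\langle\theta,\Sigma\rangle}2\in\Z,\quad
\Theta=\frac{\theta^2+\Sigma^2-\sigma(X)}4-d(\partial X,\mathfrak s),
\]
where the last term is omitted if $X$ is closed.
\begin{enumerate}
\item If $X$ is positive definite, then $f_K(k)\le\Theta$.
\item If $b_2^+(X)=1$, $\Sigma^2>0$ and $|2k|\le\Sigma^2$, then $f_K(k)\ge\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is closed, remove a small ball. Put $n=\Sigma^2$. In (1), we may take a connected sum with $\CP^2$, tube the disk to a line, and add the dual of that line to $c_1(\mathfrak s)$. This increases $n$ and $\sigma(X)$ by one, and does not change $\theta$, $k$ or $\Theta$. So we may assume $n>0$ and $|2k|\le n$ in both cases.

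The union of $D^4$ and a neighborhood of the disk is $X_n(K)$. Its complement $M$ is a cobordism from $S^3_n(K)$ to $\partial X$ with $b_1(M)=0$, whose rational intersection form is the orthogonal complement of $\Sigma$. Thus $M$ is positive definite in (1) and negative definite in (2). Moreover, $\sigma(M)=\sigma(X)-1$, $c_1(\mathfrak s|_M)^2=\theta^2-4k^2/n$ and $\langle c_1(\mathfrak s),\Sigma\rangle=n-2k$. Substituting these and \eqref{eq_NW} into \eqref{eq_OS}, or into its opposite, gives the conclusion.
\end{proof}

\begin{proposition}\label{prop_parallel}
Let $L$ consist of an odd number of parallel copies of a knot $J$, taken with framing $n>0$. Then $\rho(L)$ is at least the depth of $f_J$ on $[-n/2,n/2]$.
\end{proposition}

\begin{proof}
Let $K'$ be a fusion of $L$, let $X=X_n(J)$, and let $\gamma$ generate $H_2(X)$. Put the planar surface from $K'$ to $L$ in a collar of the $0$--handle, and cap it off with parallel cores of the $2$--handle. We obtain a disk for $K'$ with $\Sigma=w\gamma$. The integer $w$ is odd, and we orient $K'$ so that $w>0$.

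For $|2k|\le n$, take $\theta\in H^2(X)$ with $\langle\theta,\gamma\rangle=2k$. The $\mathrm{Spin}^c$ structures with first Chern classes $\PD(\gamma)-\theta$ and $\PD(w\gamma)-\theta$ differ by $\frac{w-1}2\PD(\gamma)$, so they agree on $\partial X$. Both parts of Lemma \ref{lem_disk} apply to $J$ with the first structure, and to $K'$ with the second. Subtracting the resulting equalities, we get
\[
f_{K'}(wk)=f_J(k)+\frac{(w^2-1)n}4\qquad(|2k|\le n).
\]
The proposition follows.
\end{proof}

For $w=1$, this is the familiar homology cobordism argument for shake concordance; see \cite{CR16}.

\subsection{Fusions of Seifert links}\label{subsec_seifert}
Let $L$ be as in Theorem \ref{thm_seifert}, with $1<p<q$ and $r$ odd. Put $a=1$ if $A\subset L$ and $a=0$ otherwise, and define $b$ in the same way for $B$. Let $\Gamma=\{ip+jq\mid i,j\ge0\}$. For an integer $\kappa\ge0$, put
\begin{align*}
R(\kappa)&=\#\{(i,j)\in\Z_{\ge0}^2\mid ip+jq<\kappa\},\\
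F(\kappa)&=2R(\kappa)-\kappa-a\lceil\kappa/p\rceil-b\lceil\kappa/q\rceil.
\end{align*}

Let $K'$ be a fusion of $L$. Compare the orientation of $L$ induced by $K'$ with the complex orientation. Let $w$ be the sum of the resulting signs of the components of $T_{rp,rq}$. It is odd, and we orient $K'$ so that $w>0$. Let $\alpha$ and $\beta$ be the signs of $A$ and $B$, where an absent axis has sign $0$. We set
\begin{gather*}
c=(p-1)(q-1)+aq+bp,\qquad n=w^2pq+2w(\alpha q+\beta p)+2\alpha\beta,\\
e_A(\kappa)=2\lceil\kappa/p\rceil-q-b,\qquad e_B(\kappa)=2\lceil\kappa/q\rceil-p-a,\\
2k(\kappa)=w(2\kappa-c)+\alpha e_A(\kappa)+\beta e_B(\kappa).
\end{gather*}
Reducing modulo $2$ shows that $k(\kappa)$ is an integer.

\begin{proposition}\label{prop_seifert}
There is a constant $C_0$, independent of $\kappa$, with the following properties.
\begin{enumerate}
\item If $\kappa\in\Gamma$, then $f_{K'}(k(\kappa))\le F(\kappa)+C_0$.
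\item If $\kappa-1\in\Gamma$, $n>0$ and $|2k(\kappa)|\le n$, then $f_{K'}(k(\kappa))\ge F(\kappa)+C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, we will construct a closed simply connected $4$--manifold $X\supset D^4$ in which the components of $T_{rp,rq}\cup A\cup B$ bound disjoint disks outside $D^4$. We identify $H_2(X)$ with $H^2(X)$. The capped disks of the components of $T_{rp,rq}$ will all have the same class $T$. Writing $A$ and $B$ also for the classes of the other two, we will have
\begin{equation}\label{eq_int}
T^2=pq,\quad T\cdot A=q,\quad T\cdot B=p,\quad A\cdot B=1.
\end{equation}
We will also find a characteristic class $\xi$ with
\begin{equation}\label{eq_xi}
\begin{aligned}
\xi^2&=8R(\kappa)+\sigma(X),&\xi\cdot T&=2\kappa+p+q-1,\\
\xi\cdot A&=2\lceil\kappa/p\rceil+A^2,\qquad&\xi\cdot B&=2\lceil\kappa/q\rceil+B^2.
\end{aligned}
\end{equation}
In (1), $X$ will be positive definite. In (2), we will have $b_2^+(X)=1$ and $A^2=B^2=0$.

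Let us first see that this suffices. Capping off the planar surface in a collar, we get a disk for $K'$ with $\Sigma=wT+\alpha A+\beta B$. In (2), $\Sigma^2=n$. Put $\Sigma_0=T+aA+bB$ and $\theta=\xi-\Sigma_0$. Since $\Sigma\equiv\Sigma_0\pmod2$, the class $\Sigma-\theta$ is characteristic. We have $\theta\cdot T=2\kappa-c$. Also, $\theta\cdot A=e_A(\kappa)$ if $a=1$, and $\theta\cdot B=e_B(\kappa)$ if $b=1$. Hence $\theta\cdot\Sigma=2k(\kappa)$. From $\theta^2=\xi^2-2\theta\cdot\Sigma_0-\Sigma_0^2$, we obtain
\[
\Theta=2R(\kappa)-\frac{\theta\cdot\Sigma_0}2+\frac{\Sigma^2-\Sigma_0^2}4=F(\kappa)+C_0,
\]
where
\[
C_0=\frac{c+a(q+b)+b(p+a)}2+\frac{\Sigma^2-\Sigma_0^2}4.
\]
The terms $A^2$ and $B^2$ cancel in $\Sigma^2-\Sigma_0^2$. So, by \eqref{eq_int}, $C_0$ depends neither on $X$ nor on $\kappa$, and Lemma \ref{lem_disk} gives the conclusion.

\medskip
\noindent{\bf Construction for (1).}
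Let $I\subset\C[x,y]$ be the ideal generated by the monomials $x^iy^j$ with $ip+jq\ge\kappa$. It has colength $R(\kappa)$. It is integrally closed, since its exponents are all the lattice points of a convex region. Perform toric blow-ups of $D^4$ over the origin until $I$ becomes locally principal and the fan contains the ray through $(p,q)$. The strict transforms of the curves $x^q=\lambda y^p$ $(\lambda\ne0)$ meet the divisor of this ray transversely at distinct points. These strict transforms and those of the coordinate axes are disjoint smooth disks.

Reverse the orientation of the blown-up ball, and glue it to $D^4$ by the identity of $S^3$. The result is $X=\#^N\CP^2$, where $N$ is the number of blow-ups. In a suitable orthonormal basis $e_1,\ldots,e_N$, the class associated with one of our curves $C$ is $\sum m_i(C)e_i$, where $m_i(C)$ is the multiplicity of its strict transform at the $i$-th center. Let $z_i$ be the multiplicity of the weak transform of $I$ at that center.

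We use the following classical formulas \cite{Cas00}. The sum $\sum m_i(C)m_i(C')$ is the intersection multiplicity of two distinct curves $C,C'$ at the origin. The sum $\sum m_i(C)(m_i(C)-1)$ is twice the delta invariant of $C$, that is, $(p-1)(q-1)$ for $x^q=\lambda y^p$ and $0$ for an axis. The sum $\sum z_im_i(C)$ is the least vanishing order of an element of $I$ along $C$. Finally, the Hoskin--Deligne formula for integrally closed ideals \cite[Section 14.5]{HS06} says that the colength of $I$ is $\sum z_i(z_i+1)/2$.

The first formula gives \eqref{eq_int}. The second gives $\sum m_i=p+q-1$ for $T$, and $\sum m_i=\sum m_i^2$ for an axis. The least vanishing orders along the curves of $T$, $A$ and $B$ are $\kappa$, $\lceil\kappa/p\rceil$ and $\lceil\kappa/q\rceil$, where the first value uses $\kappa\in\Gamma$. Therefore $\xi=\sum(2z_i+1)e_i$ satisfies \eqref{eq_xi}.

\medskip
\noindent{\bf Construction for (2).}
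Let $\Delta$ be the convex hull of the lattice points counted by $R(\kappa)$. It contains no other lattice points, and it contains its projections to both coordinate axes. Hence, by toric blow-ups of $\CP^1\times\CP^1$ over $(\infty,\infty)$, we obtain a smooth surface $X$ whose fan refines the inner normal fan of $\Delta$ and contains the ray through $-(p,q)$. It has $b_2^+(X)=1$. Let $D^4$ be the unit ball of $\C^2\subset X$.

Outside $D^4$, the closures of the curves $x^q=\lambda y^p$ and of the axes are disjoint smooth disks. Since these curves meet only at the origin, \eqref{eq_int} holds. The closures of the axes miss $(\infty,\infty)$, so $A^2=B^2=0$. The adjunction formula gives $K_X\cdot A=K_X\cdot B=-2$ and
\[
K_X\cdot T=(p-1)(q-1)-2-pq=-p-q-1.
\]

The polygon $\Delta$ defines a line bundle $E$ on $X$. It is globally generated, the monomials with exponents in $\Delta$ form a basis of its sections, and its higher cohomology vanishes \cite[Sections 3.4 and 3.5]{Ful93}. Restricting these monomials to the curves, parametrized by $(s^p,s^q)$, $(s,0)$ and $(0,s)$, we find
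\[
E\cdot T=\kappa-1,\qquad E\cdot A=\lceil\kappa/p\rceil-1,\qquad E\cdot B=\lceil\kappa/q\rceil-1,
\]
where the first equality uses $\kappa-1\in\Gamma$. The Riemann--Roch theorem gives $E^2-E\cdot K_X=2R(\kappa)-2$, and $K_X^2=8+\sigma(X)$ because $X$ is rational. Therefore $\xi=2E-K_X$ satisfies \eqref{eq_xi}.
\end{proof}

\section{Depths and the pinch number}

In this section, we compare $F$ and $f_{K_{p,q}}$ with the periodic functions of Section \ref{sec_pinch}, and prove the theorems. We write $P=P(p,q)$.

\subsection{Proofs of Theorems \ref{thm_torus} and \ref{thm_seifert}}
We keep the notation of Subsection \ref{subsec_seifert}. Let $\Omega$ be the set of integers in $[c/2-p/2,\,c/2+p]$. Since $p+aq+bp\le c\le pq+1$ and $q\ge3$, we have $\Omega\subset[0,pq]$, and $0\in\Omega$ only if $a=b=0$.

\begin{lemma}\label{lem_depth}
The depth of $F$ on $\Omega$ is at least $P-\eta$.
\end{lemma}

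\begin{proof}
We may assume $P-\eta>0$. For a step from $\kappa$ to $\kappa+1$ in $\Omega$, put
\[
j=j(\kappa),\qquad i=j-\frac{p-1+a}2,\qquad z=\kappa+\frac12-\frac c2.
\]
Then $-p/2<z<p$, and
\begin{equation}\label{eq_z}
z-iq=\kappa-jq+\frac{(1-b)p}2\in\frac{(1-b)p}2+p\Z.
\end{equation}
Since $0\le\kappa<pq$, the difference $R(\kappa+1)-R(\kappa)$ is $1$ if $\kappa\ge jq$, and $0$ otherwise. Moreover, $q$ divides $\kappa$ if and only if $\kappa=jq$. It follows that the steps of $F$ and $W_a$ both vanish if $a=1$ and $j=0$, and that otherwise
\begin{equation}\label{eq_steps}
F(\kappa+1)-F(\kappa)=\sgn(z-iq),\qquad W_a(\kappa+1)-W_a(\kappa)=-\sgn i.
\end{equation}
These agree if $|i|\ge1$ or $i=-1/2$, because $-q/2<z<q$. Examining $i=0$ and $i=1/2$ with \eqref{eq_z}, we see that $G=F-W_a$ is constant on $\Omega$, except in the following two cases.
\begin{itemize}
\item[(I)] $p+a$ is odd and $b=0$. Then $G$ changes once, by $+1$, at $z=p/2$.
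\item[(II)] $p+a$ is even, $b=1$ and $q<2p$. Then $G$ changes once, by $+1$, at $z=q/2$.
\end{itemize}

By \eqref{eq_sym}, $W_a$ has a minimum at $c/2+y_-$ and a maximum at $c/2+y_+$ for some $y_\pm\in[0,p/2]$. They are distinct by Lemma \ref{lem_amp}. Take the three points whose positions relative to $c/2$ are
\[
(-y_-,\ y_+,\ y_-)\ \text{ if } y_+<y_-,\qquad (y_-,\ p-y_+,\ p-y_-)\ \text{ if } y_+>y_-.
\]
They are a minimum, a maximum and a minimum of $W_a$ in $\Omega$, in increasing order. Outside case (II), the value of $G$ at the middle point is at least its values at the other two. So the depth is at least the amplitude of $W_a$, which is at least $P-\eta$ by Lemma \ref{lem_amp}.

In case (II), the amplitude is $P$, and the same points give depth at least $P-1$. If $p$ is even, then $T_*=T_{2,3}$ and $\eta=1$. If $p$ is odd and $p_1=3$, then $a=b=1$ and $T_*$ is $T_{3,4}$ or $T_{3,5}$, so again $\eta=1$. Finally, suppose that $p$ is odd and $p_1\ge5$. Since $G$ is constant on $[c/2-p/2,c/2+p/2]$, Lemma \ref{lem_amp}(3) gives depth at least $P$.
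\end{proof}

Next, we check the numerical hypothesis of Proposition \ref{prop_seifert}(2).

\begin{lemma}\label{lem_range}
Suppose that $P-\eta>0$. Then $n>0$, and $|2k(\kappa)|\le n$ whenever $|\kappa-c/2|\le p-1$.
\end{lemma}

\begin{proof}
Put $y=\kappa-c/2$, so that $2k=2wy+\alpha e_A+\beta e_B$. If $a=1$, then $e_A-2y/p=2\lceil\kappa/p\rceil-1-(2\kappa-1)/p$, and there is a similar identity for $e_B$. Hence
\[
|e_A-2y/p|<1\ \text{ if } a=1,\qquad |e_B-2y/q|<1\ \text{ if } b=1.
\]
We use only these inequalities and the integrality of $e_A$, $e_B$ and $k$. So, changing all signs if necessary, we may assume $0\le y\le p-1$. Then $e_A$ and $e_B$ lie in $\{0,1,2\}$ when the corresponding axes are present. We have $2k>2y(1-1/p-1/q)-2\ge-2$, and therefore
\[
0\le2k\le M:=2w(p-1)+2\max\{\alpha,0\}+2\max\{\beta,0\}.
\]
The assumption $P-\eta>0$ implies $p\ge3$ if $a=1$, and $q\ge4$ if $b=1$. We get $n\ge M>0$ in each of the following cases.
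\begin{itemize}
\item If $w\ge3$, then $n\ge w(3pq-2p-2q)-2\ge w(pq+2)-2\ge wpq+4$.
\item If $w=1$ and $\alpha,\beta\ge0$, then $n\ge pq+2\alpha+2\beta$.
\item If $w=1$, $\alpha\ge0$ and $\beta=-1$, then $n=p(q-2)+2\alpha(q-1)\ge2p+2\alpha$.
\item If $w=1$, $\alpha=-1$ and $\beta\ge0$, then $n=(p-2)q+2\beta(p-1)\ge4(p-2)+2\beta$.
\end{itemize}

It remains to consider $w=1$ and $\alpha=\beta=-1$. Here $p\ge3$ and $(p,q)\ne(3,4),(3,5)$, so $(p-2)(q-4)\ge2$. Thus $n=(p-2)(q-2)-2\ge2p-4>0$. On the other hand,
\[
2k\le2y-e_A<2y\left(1-\frac1p\right)+1\le2p-3+\frac2p<2p-2,
\]
so $2k\le2p-4$.
\end{proof}

\begin{proposition}\label{prop_lower}
Let $L$ be as in Theorem \ref{thm_seifert}, with $r$ odd. Then $\rho(L)\ge P-\eta$.
\end{proposition}

\begin{proof}
We may assume $P-\eta>0$, so that $1<p<q$. Let $K'$ be a fusion of $L$. By Lemma \ref{lem_depth}, there are $\kappa_1<\kappa_2<\kappa_3$ in $\Omega$ with
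\begin{equation}\label{eq_triple}
F(\kappa_2)-\max\{F(\kappa_1),F(\kappa_3)\}\ge P-\eta.
\end{equation}
If $\kappa\notin\Gamma$, then $F(\kappa+1)<F(\kappa)$. In particular, $\Gamma$ meets $[\kappa_1,\kappa_2-1]$. Increase $\kappa_1$ and $\kappa_3$ until they first lie in $\Gamma$, and decrease $\kappa_2$ until $\kappa_2-1$ first lies in $\Gamma$. This preserves \eqref{eq_triple} and the order of the three points. Moreover, $\kappa_3\le pq$ and $|\kappa_2-c/2|\le p-1$.

For $\kappa_1\le\kappa<pq$, the difference $k(\kappa+1)-k(\kappa)$ is $w$, $w+\alpha$ or $w+\beta$. Indeed, $p$ and $q$ both divide $\kappa$ only if $\kappa=0$, and then $\alpha=\beta=0$. Hence $k(\kappa_1)\le k(\kappa_2)\le k(\kappa_3)$. Apply Proposition \ref{prop_seifert}(1) to $\kappa_1$ and $\kappa_3$. By Lemma \ref{lem_range}, we can apply Proposition \ref{prop_seifert}(2) to $\kappa_2$. Then \eqref{eq_triple} gives $\rho(K')\ge P-\eta$.
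\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm_torus} and \ref{thm_seifert}]
The upper bounds are given by Lemma \ref{lem_upper}. The lower bounds for $\ub$ follow from Lemma \ref{lem_fusion}(1) and Proposition \ref{prop_lower}. Any two components of $T_{rp,rq}$ have linking number $\pm pq$, and each sublink is of the form $T_{r'p,r'q}$. So Lemma \ref{lem_fusion}(2) applies with $D=P$, and gives the lower bounds for $\ulb$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_cable}}
Let $1<p<q$ and $g=(p-1)(q-1)/2$. Wu's formula \cite[Sections 4 and 5]{Wu16} states that, for $0\le k\le pq/2$,
\[
V_k(K_{p,q})=V_k(T_{p,q})+\max\left\{V_{\lfloor\phi/p\rfloor}(K),\,V_{\lfloor(p+q-1-\phi)/p\rfloor}(K)\right\},
\]
where $\phi\in\{0,\ldots,q-1\}$ is the residue of $k-g$ modulo $q$. (This is the difference of his two identities for the correction terms of $pq$--surgery. Lemma 5.1 of the arXiv version prints an extra factor $2$.)

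Let $\ell(k)$ be the integer nearest to $\frac1p\operatorname{dist}\bigl(k,\frac{(p-1)q}2+q\Z\bigr)$. The number $x=\phi-\frac{p-1}2$ is congruent to $k-\frac{(p-1)q}2$ modulo $q$, and the two indices in Wu's formula are the integers nearest to $x/p$ and $(q-x)/p$. No ties occur, and the smaller index is $\ell(k)$. Since all functions involved are even, we obtain
\begin{equation}\label{eq_wu}
f_{K_{p,q}}(k)=f_{T_{p,q}}(k)+2V_{\ell(k)}(K)\qquad(|k|\le pq/2).
\end{equation}

It is well known that $V_k(T_{p,q})$ counts the elements of $\Gamma$ which are less than $g-k$; see \cite{BL14}. Thus $f_{T_{p,q}}(k+1)-f_{T_{p,q}}(k)=1$ exactly when $k+g\in\Gamma$. So the steps of $f_{T_{p,q}}$ are given for all $k$ by the expression $\sgn(z-iq)$ in \eqref{eq_steps}, with $a=b=0$, $\kappa=k+g$ and $z=k+1/2$. Put $W(k)=W_0(k+g)$. This is an even function with period $p$ and amplitude $P$. By \eqref{eq_z} and \eqref{eq_steps}, the function $f_{T_{p,q}}-W$ behaves as follows.
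\begin{itemize}
\item[(E)] If $p$ is even, its only changes in $|z|<(3q+p)/2$ are by $2\sgn z$ at $|z|=(q+p)/2+lp$, for integers $l\ge0$.
\item[(O)] If $p$ is odd, its only changes in $|z|<q+p/2$ are by $\sgn z$ at $z\in p/2+p\Z$.
\end{itemize}

\begin{proposition}\label{prop_cable}
Let $K$ be a knot, and let $p,q$ be relatively prime positive integers. The depth of $f_{K_{p,q}}$ on $[-pq/2,pq/2]$ is
\begin{enumerate}
\item at least $P$ if $p$ is even and $q>4p/3$;
\item at least $P+\rho(K)$ if $p$ is odd and $q>p\cdot\max\{1,2\nu^+(K)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V_l=V_l(K)$, and put $H=f_{K_{p,q}}-W$ when $p>1$. Any $2p$ consecutive integers contain two minima of $W$ at distance $p$, with a maximum between them. So the depth is at least $P$ if $H$ is constant on $2p$ consecutive integers of $[-pq/2,pq/2]$.

\medskip
\noindent{\bf Case 1: $p$ is even and $q>2p$.}
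For $l=-1,0,1$, let $I_l$ be the set of the $p$ integers $k$ with $|k-q/2-lp|<p/2$. They lie in $[-pq/2,pq/2]$, since $q+3p-1\le pq$. As $q-3p/2>p/2$, we have $\ell(k)=|l|$ on $I_l$. By \eqref{eq_wu} and (E), up to a common constant, $H$ takes the values
\begin{equation}\label{eq_three}
2V_1,\qquad 2V_0,\qquad 2V_1+2
\end{equation}
on $I_{-1}$, $I_0$ and $I_1$, respectively. Since $V_0$ is $V_1$ or $V_1+1$, the function $H$ is constant on $I_{-1}\cup I_0$ or on $I_0\cup I_1$.

\medskip
\noindent{\bf Case 2: $p$ is even and $4p/3<q<2p$.}
We work on $[0,3p/2]$, which is contained in $[0,pq/2]$. Note that $3p/2<(3q-p)/2$. The points $(q-p)/2$ and $(q+p)/2$ cut $[0,3p/2]$ into three pieces, on which $\ell$ is $1$, $0$ and $1$. By \eqref{eq_wu} and (E), the values of $H$ on them are again given by \eqref{eq_three}. If $V_0=V_1$, then the even function $H$ is constant on $[-p,p]$, and we are done. If $V_0=V_1+1$, then $H$ is non-decreasing on $[0,3p/2]$ and constant on $[p/2,3p/2]$. By \eqref{eq_sym}, we can take a minimum of $W$ in $[0,p/2]$, a maximum in $[p/2,p]$ and a minimum in $[p,3p/2]$. These points give depth at least $P$.

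\medskip
\noindent{\bf Case 3: $p$ is odd.}
Put $\nu=\nu^+(K)$. Since $f_K(l)=|l|$ for $|l|\ge\nu$, the depth $\rho(K)$ is realized in $[-\nu,\nu]$. This settles the case $p=1$, so let $p\ge3$. If $\nu=0$, then $\rho(K)=0$, and $f_{K_{p,q}}=f_{T_{p,q}}$ on $[-pq/2,pq/2]$. The claim then follows from Lemma \ref{lem_depth} with $a=b=0$.

Suppose $\nu>0$. Then $f_K(\nu-1)>f_K(\pm\nu)$, so $\rho(K)$ is positive and is realized by some $-\nu\le l_1<l_2<l_3\le\nu$. For $|l|\le\nu$, let $I_l$ be the set of the $p$ integers $k$ with $|k-lp|<p/2$. For such $k$, we have $|k|<q$ and $q-|k|>|l|p-p/2$, so $\ell(k)=|l|$. By \eqref{eq_wu} and (O), up to a common constant, $H$ is equal to $|l|+2V_{|l|}=f_K(l)$ on $I_l$. A minimum of $W$ in $I_{l_1}$, a maximum in $I_{l_2}$ and a minimum in $I_{l_3}$ give depth at least $P+\rho(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cable}]
In (1), we may assume $q>0$ by taking the mirror image. The link $K_{rp,rq}$ consists of $r$ parallel copies of $K_{p,q}$ with framing $pq$. By Propositions \ref{prop_parallel} and \ref{prop_cable}, each sublink $L'$ with an odd number of components satisfies $\rho(L')\ge P$ in (1), and $\rho(L')\ge P+\rho(K)$ in (2). Lemma \ref{lem_fusion} and Theorem \ref{thm_torus} now give the lower bounds, and Lemma \ref{lem_upper} gives the upper bounds.
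\end{proof}

The following example shows that the companion does not always contribute $\ub(K)$ to an odd cable. It rests on the known failure of additivity under connected sum; see \cite{GJ25,KM09}.

\begin{example}\label{ex_eight}
Let $K$ be the figure-eight knot, so that $\nu^+(K)=0$ and $\ub(K)=2$ \cite{Lic86}. The $(3,2)$--cable pattern is the closure of $(\sigma_1\sigma_2)^2$, which is conjugate to $\sigma_1^3\sigma_2$. Smoothing the crossing $\sigma_2$ against the orientation gives the core of the solid torus with a local trefoil. Twisting the solid torus, we get the same conclusion for the $(3,5)$--pattern. So one band turns $K_{3,5}$ into $K\#T_{2,3}$.

One more band unknots $K\#T_{2,3}$. Indeed, $15$--surgery on the strongly invertible knot $T_{3,5}$ is $L(5,3)\#L(3,5)$. By the Montesinos trick, this manifold is the double branched cover of a knot obtained from the unknot by one band. By \cite{HR85,KT80}, that knot is $K\#T_{2,3}$ up to mirroring. Hence
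\[
\ub(K_{3,5})\le2<3=\ub(T_{3,5})+\ub(K).
\]
\end{example}

\begin{remark}
For even $p$, we have not determined $\ub(K_{p,q})$ for all $K$ when $|q|<4p/3$. Proposition \ref{prop_cable}(1) itself does not extend to all $q>p$. For $K=T_{2,3}$, the knot $K_{4,5}$ has genus $10$, and \eqref{eq_wu} gives the values $6,7,6,7,8,7,8,9,10,11,10$ of $f_{K_{4,5}}$ at $k=0,\ldots,10$. Thus $\rho(K_{4,5})=1$, while $P(4,5)=2$.
\end{remark}

\end{document}
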